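\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title[Modularity and partitions with no $k$-sequence]
{The modular generating functions for partitions with no short sequences}
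\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the partitions that have no $k$ consecutive integers among their
parts, no part occurring more than $r$ times, and no part of size at most $B$.
For $k=2$, identities of Rogers--Ramanujan, MacMahon, Andrews, and
Andrews--Lewis give five cases in which the generating function is modular.
We determine all modular cases. For every $k\ge3$ there is exactly one, namely
$r=k$ and $B=0$. It comes from a new partition identity, which extends
Sylvester's refinement of Euler's theorem to Glaisher's theorem. The proof
that there are no others evaluates an asymptotic expansion $p$-adically at a
root of unity.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A \emph{$k$-sequence} in a partition is a set of $k$ consecutive integers, all
of which occur as parts. Holroyd, Liggett, and Romik \cite{HLR} showed that
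the growth of the number of partitions with no $k$-sequence is tied to the
thresholds of a family of bootstrap percolation models. Kane and Rhoades
\cite{KR} found an asymptotic formula for this number, and so proved a
conjecture of Andrews \cite{And05}.

Following \cite{KR}, we write $p_{k,r,>B}(n)$ for the number of partitions of
$n$ that avoid $k$-sequences, have all multiplicities at most $r$, and have
all parts larger than $B$. Here $1\le r\le\infty$ and $B\ge0$. Put
$$G_{k,r,B}(q):=\sum_{n=0}^\infty p_{k,r,>B}(n)q^n.$$
Five of these series are well known infinite products. In the usual
$q$-Pochhammer notation they are
\begin{align}
G_{2,1,0}(q)&=\frac1{(q,q^4;q^5)_\infty},&
G_{2,1,1}(q)&=\frac1{(q^2,q^3;q^5)_\infty},\label{eqn:RR}\\
G_{2,\infty,1}(q)&=\frac1{(q^2,q^3,q^4,q^6;q^6)_\infty},&
G_{2,2,1}(q)&=\frac1{(q^2,q^3,q^4;q^6)_\infty},\label{eqn:MacMahon}\\
G_{2,2,0}(q)&=\frac{(q^3;q^6)_\infty}{(q,q^2;q^3)_\infty}.\label{eqn:AL}
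\end{align}
The first line contains the Rogers--Ramanujan identities. The second contains
theorems of MacMahon \cite{Mac} and Andrews \cite{And67}, and the third is a
theorem of Andrews and Lewis \cite{AL}. Up to a power of $q$, all five
products are modular functions.

Every one of these identities has $k=2$. Holroyd, Liggett, and Romik suggested
that there should be identities like MacMahon's for larger $k$. Kane and
Rhoades, after displaying the products above, judged that modular methods were
unlikely to extend to general $k$. MacMahon's identity has been generalized in
several other directions \cite{AEPR,Hol,KNR,Rus}, and double series are known
for $r=\infty$ \cite{And05} and $r=1$ \cite{BMN}. For $r=\infty$ and $B=0$,
modularity is excluded by the asymptotic expansion of Bringmann, B.~Kane,
Parry, and Rhoades \cite{BKPR}. To our knowledge, no modular case with $k\ge3$
has been found.

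We show that there is one for every $k$. With $k$ fixed, a \emph{long run} of
a partition is a maximal set of consecutive integers occurring as parts which
has at least $k$ elements.

\begin{theorem}\label{thm:identity}
Let $k\ge1$ and $m,n\ge0$. Among the partitions of $n$ with exactly $m$ long
runs, those with no part occurring more than $k$ times are equinumerous with
those with no part divisible by $k+1$. In particular,
\begin{equation}\label{eqn:main}
G_{k,k,0}(q)=\frac{(q^{k+1};q^{k+1})_\infty\,
\bigl(q^{k(k+1)/2};q^{k(k+1)}\bigr)_\infty}{(q;q)_\infty}.
\end{equation}
\end{theorem}

Summing over $m$ gives Glaisher's theorem \cite{Gla}. The case $k=1$ is
Sylvester's refinement \cite{Syl} of Euler's theorem on odd and distinct
parts, and the case $k=2$, $m=0$ is \eqref{eqn:AL}. The earlier extensions of
Sylvester's results to other moduli in \cite{Ando,Bes,XK} concern different
statistics or different sets of partitions.

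For example, the partitions of $n$ with no $3$-sequence and no part occurring
more than three times are equinumerous with the partitions of $n$ into parts
divisible by neither $4$ nor $6$. The identity also makes a variant of the
probability model of \cite{HLR} exactly solvable. If $C_1,C_2,\dots$ are
independent events and $C_j$ has probability $(1-q^j)/(1-q^{(k+1)j})$, then
the probability that no $k$ consecutive events all fail is
$\bigl(q^{k(k+1)/2};q^{k(k+1)}\bigr)_\infty$.

Our second theorem says that the list of modular cases is now complete. We
call $G(q)$ \emph{modular} if, for some rational $\gamma$, the series
$q^\gamma G(q)$ is a weakly holomorphic modular form of integral or
half-integral weight. The precise meaning is given in Definition
\ref{def:modular}.

\begin{theorem}\label{thm:classification}
Let $k\ge2$, $1\le r\le\infty$, and $B\ge0$. Then $G_{k,r,B}(q)$ is modular if
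and only if either
\begin{enumerate}
\item $r=k$ and $B=0$, or
\item $k=2$ and $(r,B)$ is one of $(1,0)$, $(1,1)$, $(2,1)$, $(\infty,1)$.
\end{enumerate}
\end{theorem}

This is an analogue, for partitions without sequences, of the classification
of modular Nahm sums in rank one \cite{Zag} and rank two \cite{Hak}. Here the
order $k$ of the underlying $q$-difference equation is unbounded.

Two limits of these results should be stated. First, the identities hoped for
in \cite{HLR} were meant to recover the growth rate of $p_{k,\infty,>0}(n)$,
and the bound $r=k$ changes that rate. Theorem \ref{thm:classification} shows
that for $k\ge3$ one cannot reach a modular form just by removing small parts,
as MacMahon did. Second, we do not classify the mock modular cases, such as
Andrews's example $G_{2,\infty,0}$ \cite{And05}.

The next section outlines both proofs.

\section{The Approach}\label{sec:approach}

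In this section, we state the formula behind Theorem \ref{thm:identity} and
the consequence of modularity on which Theorem \ref{thm:classification} rests.

\subsection{Setup}
Throughout the paper we write
$$h:=k+1,\qquad K:=\frac{k(k+1)}2,\qquad Q:=q^{2K}.$$
For a partition $\lambda$, let $\ell(\lambda)$ be the number of parts,
$\rho(\lambda)$ the number of long runs, and $\nu(\lambda)$ the number of part
sizes that occur more than $k$ times. Summing over all partitions, define
$$\cF(x,\alpha,c):=\sum_\lambda
(1-\alpha)^{\nu(\lambda)}(1-c)^{\rho(\lambda)}x^{\ell(\lambda)}q^{\abs\lambda}.$$
For $0<q<1$ this converges whenever $\abs{xq}<1$, because $\nu$ and $\rho$ are
bounded by the number of different part sizes.

\begin{theorem}\label{thm:master}
Let $k\ge1$ and $0<q<1$. As power series in $x$,
\begin{equation}\label{eqn:double}
\cF(x,\alpha,c)=\frac{(\alpha x^k;q^k)_\infty}{(xq;q)_\infty}
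\sum_{i,j\ge0}\frac{(-1)^jq^{hj(j+1)/2}x^{ki+hj}}{(q^k;q^k)_i(q^h;q^h)_j}
\prod_{l=0}^{i+j-1}\bigl(\alpha-cq^KQ^l\bigr).
\end{equation}
If $\abs{xq}<1$ and $\abs{cq^K}<\abs\alpha$, then
\begin{equation}\label{eqn:single}
\cF(x,\alpha,c)=\frac{(cq^K/\alpha;Q)_\infty}{(xq;q)_\infty}
\sum_{l\ge0}\frac{(\alpha x^k;q^k)_{hl}\,(\alpha x^hq^hQ^l;q^h)_\infty}{(Q;Q)_l}
\left(\frac{cq^K}{\alpha}\right)^l.
\end{equation}
\end{theorem}

The case $\alpha=0$, $c=1$ of \eqref{eqn:double} is the double series of
Andrews \cite{And05}. When $\alpha x^k=1$, only the first term of
\eqref{eqn:single} survives.

\begin{definition}\label{def:modular}
Let $q=e^{2\pi i\tau}$ and let $\eta$ be Dedekind's function. A series
$G\in\Z[[q]]$ that converges for $\abs q<1$ is \emph{modular} of weight
$w\in\frac12\Z$ if $q^\gamma G(q)\eta(\tau)^{-2w}$ is a modular function on a
congruence subgroup for some $\gamma\in\Q$.
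\end{definition}

By the unbounded denominators theorem \cite{CDT}, allowing all subgroups of
finite index would give the same notion. We need only the following standard
fact.

\begin{lemma}\label{lem:modular}
If $G\ne0$ is modular of weight $w$, then as $s\downarrow0$
$$G(e^{-s})=C\left(\frac{2\pi}s\right)^w\exp\left(\frac As+\gamma s\right)
\left(1+O(e^{-\epsilon/s})\right),$$
where $A\in\R$, $\epsilon>0$, and $C\ne0$ lies in a cyclotomic field.
\end{lemma}

\begin{proof}
The field of modular functions of level $N$ with Fourier coefficients in
$\Q(e^{2\pi i/N})$ is stable under $\mathrm{SL}_2(\Z)$; see \cite[\S6.2]{Shi}.
Apply $\tau\mapsto-1/\tau$ to $q^\gamma G\eta^{-2w}$, and use
$\eta(is/2\pi)=\sqrt{2\pi/s}\,\eta(2\pi i/s)$.
\end{proof}

\subsection{Method of Proof}
Encode the part sizes of a partition by a word in $0$ and $1$. Long runs can
be counted by their right ends $1^k0$ or by their left ends $01^k$. We
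introduce two product measures on words. Under the first the word ends in
zeros, and under the second it ends in ones. Passing from one to the other
multiplies the probability of every right end by one constant, and that of
every left end by another. The infinite run has a left end but no right end,
and this discrepancy produces the factors of \eqref{eqn:main}. Comparing two
inclusion--exclusion sums term by term is a familiar way to prove partition
identities; see Remmel \cite{Rem}.

For the converse, suppose that $r$ is finite. Then $G_{k,r,B}(e^{-s})$ has an
asymptotic expansion $e^{A/s}\Phi(s)$, which is the adiabatic approximation of
\cite{KR} carried to all orders. Its coefficients involve integrals over an
algebraic curve whose genus is unbounded, so it is hard to compare them with
Lemma \ref{lem:modular} directly. The integrals cancel in $\Phi(s)\Phi(-s)$.
This product is a power series in $q-1$ over $\Q(t)$, where $t$ is the
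positive root of
$$t+t^2+\dots+t^k=r,$$
and modularity forces it to be constant. Unless $t$ is an algebraic unit,
there is a prime $p$ for which the series can be summed $p$-adically, in
closed form, at a $p$th root of unity. The value is never the constant term.
The idea of forming such a product and moving it $p$-adically between roots of
unity comes from work on Nahm sums and the Habiro ring \cite{GSWZ}, although
we use no result from there.

Theorems \ref{thm:master} and \ref{thm:identity} are proved in Section
\ref{sec:runs}. Section \ref{sec:expansion} constructs the asymptotic
expansion, and Section \ref{sec:padic} carries out the $p$-adic evaluation.
Sections \ref{sec:unit} and \ref{sec:diagonal} treat the cases in which $t$ is
a unit. Section \ref{sec:infinite} treats $r=\infty$, and Section
\ref{sec:proof} completes the proof of Theorem \ref{thm:classification}.

\section{Counting the Runs at Both Ends}\label{sec:runs}

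In this section, we prove Theorems \ref{thm:master} and \ref{thm:identity}.
Fix $q,x,\alpha\in(0,1)$ and put $X_j=xq^j$. Let $\PP_x$ and $\PP'_x$ be the
measures under which $\omega_1,\omega_2,\ldots\in\{0,1\}$ are independent and
\begin{align*}
\PP_x(\omega_j=1)&=\frac{X_j(1-\alpha X_j^k)}{1-\alpha X_j^h},&
\PP_x(\omega_j=0)&=\frac{1-X_j}{1-\alpha X_j^h},\\
\PP'_x(\omega_j=1)&=\frac{1-\alpha X_j^k}{1-\alpha X_j^h},&
\PP'_x(\omega_j=0)&=\frac{\alpha X_j^k(1-X_j)}{1-\alpha X_j^h}.
\end{align*}
Write $\EE_x$ and $\EE'_x$ for the expectations. Since $\sum X_j<\infty$, the
number of ones under $\PP_x$ and the number of zeros under $\PP'_x$ have
finite exponential moments of all orders. Hence all the expansions below
converge absolutely.

Let $N_+$ be the number of occurrences of the block $1^k0$ in
$\omega_1\omega_2\cdots$, and let $N_-$ be the number of occurrences of
$01^k$. Let $I$ be $1$ if the word begins with $1^k$, and $0$ otherwise.
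Counting the maximal blocks of at least $k$ ones gives, almost surely,
\begin{equation}\label{eqn:count}
N_-+I=N_+\quad\text{under }\PP_x,\qquad\qquad
N_-+I=N_++1\quad\text{under }\PP'_x.
\end{equation}
Define
$$D_x(c):=\EE_x(1-c)^{N_+},\qquad H_x(c,d):=\EE_x(1-c)^{N_-}(1-d)^I.$$
In $\cF$, the positive multiplicities of the part $j$ have total weight
$X_j(1-\alpha X_j^k)/(1-X_j)$. Letting $\omega_j$ indicate whether $j$ is a
part, we obtain
\begin{equation}\label{eqn:FD}
\cF(x,\alpha,c)=\frac{(\alpha x^hq^h;q^h)_\infty}{(xq;q)_\infty}D_x(c).
\end{equation}

\begin{lemma}\label{lem:change}
For all complex $c$ and $d$,
\begin{align*}
\EE'_x(1-c)^{N_+}&=D_x(\alpha q^Kc),\\
\EE'_x(1-c)^{N_-}(1-d)^I&=H_x(\alpha q^{-K}c,\;x^{-k}q^{-K}d).
\end{align*}
\end{lemma}

\begin{proof}
Passing from $\PP_x$ to $\PP'_x$ divides the probability of $\omega_j=1$ by
$X_j$ and multiplies the probability of $\omega_j=0$ by $\alpha X_j^k$. So the
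probabilities of a block $1^k0$ with its zero at $j$, of a block $01^k$ with
its zero at $j$, and of an initial block $1^k$ are multiplied, respectively,
by
$$\frac{\alpha X_j^k}{X_{j-k}\cdots X_{j-1}}=\alpha q^K,\qquad
\frac{\alpha X_j^k}{X_{j+1}\cdots X_{j+k}}=\alpha q^{-K},\qquad
\frac1{X_1\cdots X_k}=x^{-k}q^{-K}.$$
Now $(1-c)^{N_+}$ is the sum of $(-c)^{\abs J}$ over all sets $J$ of
occurrences of $1^k0$. Two occurrences cannot overlap. Hence the probability
that the block occurs at every position of a given set $J$ is either zero
under both measures, or the product of the separate probabilities under both.
This proves the first formula. The second follows in the same way, since
occurrences of $01^k$ overlap neither each other nor an initial block $1^k$.
\end{proof}

Let $\cT$ be the linear operator on functions of $c$ given by
$$(\cT f)(c):=(\alpha-cq^K)f(Qc).$$

\begin{proposition}\label{prop:functional}
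We have
$$\frac{(1-x^k\cT)D_x}{1-\alpha x^k}
=\frac{(1-x^hq^h\cT)D_{xq}}{1-\alpha x^hq^h}.$$
\end{proposition}

\begin{proof}
We show that both sides equal $H_x(c,0)$. Put $y=\alpha x^k$. By
\eqref{eqn:count} and Lemma \ref{lem:change},
$$D_x(c)=H_x(c,c),\qquad
(1-c)D_x(\alpha q^Kc)=H_x(\alpha q^{-K}c,\,x^{-k}q^{-K}c).$$
In the second equation, replace $c$ by $cq^K/\alpha$ and multiply by $y$. The
result is $x^k(\cT D_x)(c)=yH_x(c,c/y)$. Since $H_x(c,d)$ has degree at most
one in $d$,
\begin{equation}\label{eqn:key}
(1-x^k\cT)D_x=H_x(c,c)-yH_x(c,c/y)=(1-\alpha x^k)H_x(c,0).
\end{equation}

Next put $X=xq$. The word $\omega_2\omega_3\cdots$ has law $\PP_X$.
Conditioning on $\omega_1$ gives
$$H_x(c,0)=\frac{X(1-\alpha X^k)H_X(c,0)+(1-X)H_X(c,c)}{1-\alpha X^h}.$$
By \eqref{eqn:key} with $X$ in place of $x$, the numerator is
$X(1-X^k\cT)D_X+(1-X)D_X$, which equals $(1-X^h\cT)D_X$.
\end{proof}

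\begin{proof}[Proof of Theorem \ref{thm:master}]
Let $U(x):=\cF(x,\alpha,c)\,(xq;q)_\infty/(\alpha x^k;q^k)_\infty$. This is a
power series $\sum U_mx^m$ with $U_0=1$, whose coefficients are polynomials in
$\alpha$ and $c$. By \eqref{eqn:FD} and Proposition \ref{prop:functional},
$$(1-x^k\cT)U(x)=(1-x^hq^h\cT)U(xq).$$
This equation expresses $(1-q^m)U_m$ in terms of earlier coefficients, so it
determines $U$. Therefore
$$U(x)=\frac{(x^hq^h\cT;q^h)_\infty}{(x^k\cT;q^k)_\infty}\,1.$$
Expand both products by Euler's formulas. Since
$\cT^m1=\prod_{l<m}(\alpha-cq^KQ^l)$, we obtain \eqref{eqn:double}.

If $\abs{cq^K}<\abs\alpha$, Euler's formula also gives
$$\cT^m1=(cq^K/\alpha;Q)_\infty\sum_{l\ge0}
\frac{(cq^K/\alpha)^l}{(Q;Q)_l}(\alpha Q^l)^m.$$
For small $x$ we may insert this in \eqref{eqn:double} and sum first over $i$
and $j$. That sum is
$(\alpha x^hq^hQ^l;q^h)_\infty/(\alpha x^kQ^l;q^k)_\infty$, and
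\eqref{eqn:single} follows. Both sides of \eqref{eqn:single} are holomorphic
for $\abs{xq}<1$, so it holds in that disc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Setting $x=\alpha=1$ in \eqref{eqn:single} gives
\begin{equation}\label{eqn:refined}
\sum_{\nu(\lambda)=0}(1-c)^{\rho(\lambda)}q^{\abs\lambda}
=\frac{(q^h;q^h)_\infty(cq^K;Q)_\infty}{(q;q)_\infty}
=\prod_{j\ge0}\frac{1-cq^{(hj+1)+\dots+(hj+k)}}{(1-q^{hj+1})\cdots(1-q^{hj+k})}.
\end{equation}
In a partition with no part divisible by $h$, the long runs are exactly those
sets $\{hj+1,\dots,hj+k\}$ all of whose members occur. So the last product is
the sum of $(1-c)^{\rho(\lambda)}q^{\abs\lambda}$ over such partitions. Now
compare coefficients. The case $c=1$ is \eqref{eqn:main}.
\end{proof}

\begin{remark}
Theorem \ref{thm:master} also contains both identities in
\eqref{eqn:MacMahon}. For $k=2$, $x=q$, and $c=1$, the series in
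\eqref{eqn:single} is a multiple of
${}_2\phi_1(\alpha q^2,\alpha q^4;\alpha q^9;q^6,q^3/\alpha)$. The $q$-Gauss
sum gives
$$\cF(q,\alpha,1)=\frac{(\alpha q^6;q^6)_\infty}{(q^2,q^3,q^4,q^6;q^6)_\infty},$$
and both sides are entire in $\alpha$. Take $\alpha=0$ and $\alpha=1$.
\end{remark}

\section{Calculations on the Asymptotic Expansion}\label{sec:expansion}

In this section, we construct the asymptotic expansion and compute its even
part. From here through Section \ref{sec:diagonal} we assume that $k\ge2$ and
$r<\infty$. Let $q=e^{-s}$, and put
$$z(x):=x+\dots+x^r,\qquad \varphi(T):=T+\dots+T^k.$$
Let $t$ be the positive root of $\varphi(t)=r$, and define
$$\mu:=\frac rt=1+t+\dots+t^{k-1},\qquad
\delta:=t\varphi'(t)=\sum_{j=1}^kjt^j.$$
These three numbers are algebraic integers. Multiplying by $t-1$ shows that
\begin{equation}\label{eqn:trinomial}
t^{k+1}=(r+1)t-r,\qquad (t-1)\delta=k(r+1)t-(k+1)r.
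\end{equation}

Let $F(x)$ be the sum of $x^{\ell(\lambda)}q^{\abs\lambda}$ over the
partitions with no $k$-sequence and with multiplicities at most $r$. Then
$G_{k,r,B}(q)=F(q^B)$. Sorting by the least positive integer $j$ that is not a
part gives
\begin{equation}\label{eqn:recursion}
F(x)=\sum_{j=1}^kz(xq)\cdots z(xq^{j-1})F(xq^j).
\end{equation}

Let $\cA$ be the ring of real analytic functions on $[0,1]$, and let
$\theta=x\frac d{dx}$. On formal series in $s$ over $\cA$, the substitution
$x\mapsto xq^j$ means the operator $e^{-js\theta}$.

\begin{proposition}\label{prop:expansion}
There is a formal series $W(x,s)=\sum_{m\ge-1}W_m(x)s^m$, with $W_m\in\cA$ and
$W_m(0)=0$, such that
\begin{equation}\label{eqn:formal}
\sum_{j=1}^kz(xq)\cdots z(xq^{j-1})\exp\bigl(W(xq^j,s)-W(x,s)\bigr)=1.
\end{equation}
For every $M\ge0$ we have $\log F(x)=\sum_{m\le M}W_m(x)s^m+O(s^{M+1})$ as
$s\downarrow0$, uniformly for $0\le x\le1$.
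\end{proposition}

\begin{proof}
Let $\mu(x)$ be the positive solution of
$\sum_{j=1}^kz(x)^{j-1}\mu(x)^{-j}=1$. It lies in $\cA$ by the implicit
function theorem, and $\mu(0)=1$, $\mu(1)=\mu$. The constant term of
\eqref{eqn:formal} holds if we take $\theta W_{-1}=\log\mu(x)$. For $m\ge0$,
the coefficient of $s^{m+1}$ on the left is
$$-\Bigl(\sum_{j=1}^kjz(x)^{j-1}\mu(x)^{-j}\Bigr)\theta W_m+\Xi_m,$$
where $\Xi_m\in\cA$ depends only on $W_{-1},\dots,W_{m-1}$. At $x=0$ the left
side of \eqref{eqn:formal} is identically $1$, so $\Xi_m(0)=0$. The factor in
parentheses is positive on $[0,1]$. Thus we can solve for $W_m$.

Let $W^{(M)}$ be the truncation at $m=M$, and let $L_j(x,s)\ge0$ be the $j$th
summand of \eqref{eqn:formal} with $W^{(M)}$ in place of $W$. The function
$\sum_jL_j-1$ is analytic near $[0,1]\times\{0\}$. It vanishes at $x=0$, and
it vanishes to order $M+2$ at $s=0$. Hence it is $O(xs^{M+2})$. By
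\eqref{eqn:recursion}, the function $f=F\exp(-W^{(M)})$ satisfies
$f(x)=\sum_jL_j(x,s)f(xq^j)$, and $f(x)\to1$ as $x\to0$. Iterating gives
$$\abs{\log f(x)}\ll s^{M+2}\sum_{i\ge0}xq^i\ll s^{M+1}.\qedhere$$
\end{proof}

It follows that $G_{k,r,j}(e^{-s})$ has the asymptotic expansion
$e^{W_{-1}(1)/s}\Phi_j(s)$, where
$$\Phi_j(s):=\exp\bigl(W(q^j,s)-W_{-1}(1)/s\bigr)\in\R[[s]].$$
By Lemma \ref{lem:modular}, if $G_{k,r,B}$ is modular, then its weight is $0$
and
\begin{equation}\label{eqn:closed}
\Phi_B(s)=Ce^{\gamma s},\qquad\text{with $C$ in a cyclotomic field.}
\end{equation}

The next identity reflects the fact that a $k$-sequence read backwards is
again a $k$-sequence.

\begin{lemma}\label{lem:bilinear}
In $\R[[s]]$ we have
$$\sum_{\substack{i\ge0,\ j\ge1\\ i+j\le k}}
\Phi_i(-s)\Phi_j(s)\prod_{-i<l<j}z(q^l)=1.$$
\end{lemma}

\begin{proof}
For integers $i\le j$, put
$$Y_{i,j}:=\exp\bigl(W(xq^i,-s)+W(xq^j,s)\bigr)\prod_{i<l<j}z(xq^l).$$
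The poles in $s$ cancel, so $Y_{i,j}\in\cA[[s]]$. Equation
\eqref{eqn:formal}, and the same equation with $s$ replaced by $-s$, give
$$\sum_{j=2}^{k+1}Y_{1,j}=Y_{1,1}=\sum_{i=1-k}^{0}Y_{i,1}.$$
Let $Z(x)$ be the sum of the $Y_{i,j}$ with $i\le0<j$ and $j-i\le k$. Then
$Z(xq)$ is the sum of those with $i\le1<j$ and $j-i\le k$. The terms that are
not common to both are those displayed above, so $Z(xq)=Z(x)$. Since
$e^{-s\theta}-1$ is $s\theta$ times an invertible operator, $Z$ does not
depend on $x$. At $x=0$ only $Y_{0,1}=1$ survives. Thus $Z(1)=1$, which is the
claim.
\end{proof}

Let $R(x):=\exp\bigl(W(xq,s)-W(x,s)\bigr)$. Expanding at $x=1$ and writing
$s=-\log q$, we regard $R$ as an element of $\R[[x-1,q-1]]$. Its constant term
is $1/\mu$, and \eqref{eqn:formal} becomes
\begin{equation}\label{eqn:riccati}
R(x)\sum_{j=1}^k\ \prod_{l=1}^{j-1}z(xq^l)R(xq^l)=1.
\end{equation}

\begin{lemma}\label{lem:unique}
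Over any field $L$ containing $\Q(t)$, equation \eqref{eqn:riccati} has
exactly one solution in $L[[x-1,q-1]]$ with constant term $1/\mu$. In
particular, $R$ has coefficients in $\Q(t)$.
\end{lemma}

\begin{proof}
Write $R=\sum_mR_m(x)(q-1)^m$. Modulo $q-1$ the equation is
$\sum_jz(x)^{j-1}R_0^j=1$. Its derivative with respect to $R_0$ has constant
term $\varphi'(t)\ne0$, so Hensel's lemma gives a unique $R_0\in L[[x-1]]$.
For $m\ge1$, the coefficient of $(q-1)^m$ is this derivative times $R_m$, plus
an expression in $R_0,\dots,R_{m-1}$ and their derivatives. This determines
$R_m$.
\end{proof}

Define elements of $\Q(t)[[q-1]]$ by
$$g_j(q):=\frac{\Phi_j(s)}{\Phi_0(s)}=\prod_{l=0}^{j-1}R(q^l),\qquad
\Delta(q):=\sum_{\substack{i\ge0,\ j\ge1\\ i+j\le k}}
g_i(q^{-1})g_j(q)\prod_{-i<l<j}z(q^l).$$

\begin{proposition}\label{prop:test}
If $G_{k,r,B}$ is modular, then $\delta\mu^{2B}$ lies in a cyclotomic field,
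and
\begin{equation}\label{eqn:test}
\delta\mu^{2B}g_B(q)g_B(q^{-1})=r\Delta(q).
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{lem:bilinear} says that $\Phi_0(s)\Phi_0(-s)=1/\Delta(q)$. By
\eqref{eqn:closed},
$$C^2=\Phi_B(s)\Phi_B(-s)=\frac{g_B(q)g_B(q^{-1})}{\Delta(q)}.$$
At $q=1$ we have $g_j=\mu^{-j}$ and
$\Delta=\sum_{m=1}^kmr^{m-1}\mu^{-m}=\delta/r$. Hence
$C^2=r/(\delta\mu^{2B})$.
\end{proof}

\section{The Even Part at a Root of Unity}\label{sec:padic}

In this section, we evaluate \eqref{eqn:test} $p$-adically. Suppose that $t$
is not a unit. Then there are a prime $p$ and an embedding of $\Q(t)$ in
$\overline\Q_p$ with $\abs t_p<1$. We fix both. Since $r=t\mu$, we have
$p\mid r$. Let $\zeta\in\overline\Q_p$ be a primitive $p$th root of unity.
Since $\abs{\zeta-1}_p<1$, every series in $\Z_p[[q-1]]$ converges at
$q=\zeta$.

\begin{lemma}\label{lem:padic}
The series $g_j$ and $\Delta$ lie in $\Z_p[[q-1]]$, and
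$$g_j(\zeta)=g_j(\zeta^{-1})=(1+r)^{-\floor{j/p}},\qquad\Delta(\zeta)=1+r.$$
\end{lemma}

\begin{proof}
Let $\fm$ be the maximal ideal of $\Z_p[[x-1,q-1]]$. It contains every
$z(xq^l)$, because $p\mid r$. Hence the map
\begin{equation}\label{eqn:contraction}
R\longmapsto\Bigl(1+\sum_{j=2}^k\ \prod_{l=1}^{j-1}z(xq^l)R(xq^l)\Bigr)^{-1}
\end{equation}
is an $\fm$-adic contraction of $1+\fm$, and its fixed point solves
\eqref{eqn:riccati}. The constant term $a$ of the fixed point satisfies
$\varphi(ra)=r$ and $\abs{ra}_p<1$. The polynomial $\varphi$ is injective on
the open $p$-adic unit disc, so $ra=t$ and $a=1/\mu$. By Lemma
\ref{lem:unique}, the fixed point is $R$. This proves the first claim.

Let $a_j$ be the value of $R$ at $x=\zeta^{j-1}$, $q=\zeta$. Since $p\mid r$,
$$z(\zeta^l)=\begin{cases}r&\text{if }p\mid l,\\0&\text{otherwise.}\end{cases}$$
So any product of two consecutive values of $z$ vanishes, and
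\eqref{eqn:contraction} gives $a_j^{-1}=1+z(\zeta^j)a_{j+1}$. It follows that
$a_j=1$ if $p\nmid j$, and then that $a_j=(1+r)^{-1}$ if $p\mid j$. This gives
$g_j(\zeta)=a_1\cdots a_j$ as stated, and the same argument applies to
$\zeta^{-1}$. In $\Delta(\zeta)$ only the terms $(i,j)=(0,1)$ and $(1,1)$
survive. They equal $1$ and $r$.
\end{proof}

\begin{proposition}\label{prop:nonunit}
If $t$ is not a unit, then $G_{k,r,B}$ is not modular for any $B\ge0$.
\end{proposition}

\begin{proof}
Suppose that it is. Setting $q=\zeta$ in \eqref{eqn:test} gives
\begin{equation}\label{eqn:impossible}
\delta\mu^{2B}=r(1+r)^{2\floor{B/p}+1}.
\end{equation}
This is an equality in $\Q(t)$, so it also holds for the real numbers $\delta$
and $\mu$.

Multiplying by $t^{2B}$ shows that $r+1$ divides $\delta r^{2B}$ in the ring
of algebraic integers. Hence $r+1$ divides $\delta$, and by
\eqref{eqn:trinomial} it divides $k+1$. We have $k\ne r$, since otherwise
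$t=1$. Therefore $k\ge2r+1$, so $t<1$ and $t^k<r/k<\frac12$. As
$\mu=1+r-t^k$, we obtain
$$r+\tfrac12<\mu<r+1.$$
The number $\delta/r$ is the mean of the probability distribution
$(t^j/r)_{1\le j\le k}$, all of whose atoms are less than $1/r$. Also
$\delta=\sum_{i=1}^k(t^i+\dots+t^k)\le\sum_{i=1}^kt^{i-1}r$. Thus
$$\frac{r+1}2\le\frac\delta r\le\mu<r+1.$$
For $B=0$ the upper bound contradicts \eqref{eqn:impossible}. For $B\ge1$ we
use $r\ge p\ge2$ and $\mu^2>r(r+1)$ to get
$$\frac\delta r\,\mu^{2B}>\frac{r^B}2(r+1)^{B+1}\ge(r+1)^{B+1}
\ge(r+1)^{2\floor{B/p}+1},$$
which again contradicts \eqref{eqn:impossible}.
\end{proof}

\section{The Case of a Unit}\label{sec:unit}

In this section, we assume that $t$ is a unit other than $1$. We use only the
first assertion of Proposition \ref{prop:test}. Put $\beta=1/t$.

\begin{lemma}\label{lem:pisot}
We have $1<\beta<1+1/r$, and every root of $\varphi(T)=r$ other than $t$ has
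modulus greater than $1$. In particular, $\beta$ is a Pisot number.
\end{lemma}

\begin{proof}
Every root $T$ satisfies $r\le\varphi(\abs T)$, and so $\abs T\ge t$. Since
$t$ is a unit other than $1$, this forces $t<1$. Then $r<t/(1-t)$, which gives
$\beta<1+1/r$.

The polynomial $(T-1)(\varphi(T)-r)=T^{k+1}-(r+1)T+r$ is negative for
$t<T<1$. Hence $\abs{T^{k+1}+r}<(r+1)\abs T$ whenever $t<\abs T<1$. By
Rouch\'e's theorem, $t$ is its only root in the open unit disc. A root on the
unit circle must have $T^{k+1}=1$, and then $T=1$. But $\varphi(1)\ne r$.
\end{proof}

We quote two results on small algebraic integers. By a theorem of Dufresnoy
and Pisot \cite{DP}, the Pisot numbers less than $3/2$ are
\begin{equation}\label{eqn:pisot}
1.32471\ldots,\qquad1.38027\ldots,\qquad1.44326\ldots,\qquad1.46557\ldots.
\end{equation}
Their minimal polynomials are $T^3-T-1$, $T^4-T^3-1$, $T^5-T^4-T^3+T^2-1$, and
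$T^3-T^2-1$. By a theorem of Schinzel \cite{Sch}, a totally real algebraic
integer of degree $d$, other than $0$ and $\pm1$, has Mahler measure at least
$\bigl((1+\sqrt5)/2\bigr)^{d/2}$.

\begin{proposition}\label{prop:unit}
If $t$ is a unit other than $1$ and $G_{k,r,B}$ is modular, then
$(k,r)=(2,1)$.
\end{proposition}

\begin{proof}
Put $\kappa=\delta\beta^{2B}$. By Proposition \ref{prop:test}, the field
$L=\Q(\kappa)$ is a real abelian subfield of $\Q(t)$.

Suppose first that $r\ge2$. By Lemma \ref{lem:pisot}, either $r=2$ and $\beta$
is one of the numbers \eqref{eqn:pisot}, or $r=3$ and $\beta$ is the first of
them. By \eqref{eqn:trinomial},
$$k=-\frac{\log(r+1-r\beta)}{\log\beta}.$$
For $r=2$ the four values are $3.72\ldots$, $4.43\ldots$, $5.93\ldots$, and
$7$. For $r=3$ the value is $13$. Using \eqref{eqn:trinomial} again, the two
possible cases are as follows.
$$\begin{array}{c|c|c|c}
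(k,r)&\text{minimal polynomial of }t&\delta&\text{norm of }\delta\\ \hline
(7,2)&T^3+T-1&(16-21t)/(1-t)&31\cdot61\\
(13,3)&T^3+T^2-1&(42-52t)/(1-t)&2^3\cdot23\cdot137
\end{array}$$
In both cases $\Q(t)$ is a cubic field which is not totally real. So
$\kappa\in\Q$, and the norm of $\delta$ equals $\kappa^3$. Neither norm is a
cube.

Now suppose that $r=1$ and $k\ge3$. The polynomial $\varphi(T)-1$ is
irreducible, because by Lemma \ref{lem:pisot} a nonconstant monic factor not
vanishing at $t$ could not have constant term $\pm1$.

We claim that $L=\Q$. Otherwise let $\varepsilon$ be the norm of $\beta$ from
$\Q(t)$ to $L$. Under each nontrivial embedding of $L$, it becomes a product
of conjugates of $\beta$ of modulus less than $1$. Since $\varepsilon$ is a
unit, it follows that $\varepsilon$ generates $L$ and has Mahler measure
$\abs\varepsilon$, with $1<\abs\varepsilon\le\beta<2$. By Schinzel's theorem
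$L$ is quadratic. The only real quadratic unit between $1$ and $2$ is
$(1+\sqrt5)/2$, so $L=\Q(\sqrt5)$. Then $\varphi(T)-1$ is the product of two
conjugate monic factors of degree $k/2\ge2$, and these agree modulo $\sqrt5$.
Their common reduction is a repeated factor of $f(T)=T^{k+1}-2T+1$ modulo $5$.
It therefore divides
$$(k+1)f(T)-Tf'(T)=k+1-2kT.$$
This polynomial is nonzero modulo $5$ and has degree at most $1$. The
contradiction proves the claim.

Thus $\kappa$ is rational, and $\beta^{2B-1}=\kappa/\varphi'(t)$. By Euler's
identity $\Tr(1/\varphi'(t))=0$, and so $\Tr(\beta^{2B-1})=0$. But for $B=0$
this trace is $-1$. For $B\ge1$ it is the trace of a positive power of the
companion matrix of $T^k-T^{k-1}-\dots-1$. That matrix is nonnegative and has
a positive diagonal entry, so the trace is positive.
\end{proof}

\section{The Case $r=k$}\label{sec:diagonal}

In this section, we treat the remaining unit $t=1$.

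\begin{proposition}\label{prop:diagonal}
If $B\ge1$ and $G_{k,k,B}$ is modular, then $(k,B)=(2,1)$.
\end{proposition}

\begin{proof}
By \eqref{eqn:main},
\begin{equation}\label{eqn:eta}
q^{(k-K)/24}G_{k,k,0}(q)
=\frac{\eta(h\tau)\eta(K\tau)}{\eta(\tau)\eta(2K\tau)},
\end{equation}
so $G_{k,k,0}$ is modular. By \eqref{eqn:closed}, the coefficient of $s^2$ in
$\log(\Phi_B/\Phi_0)$ must vanish. We compute it.

When $r=k$ we have $\mu(x)=z(x)/x$. Let $\Pi(x,s)\in s^{-1}\cA[[s]]$ be a
formal solution of $\Pi(x,s)-\Pi(xq,s)=\log\mu(x)$ that vanishes at $x=0$. Its
polar part is $W_{-1}/s$. So with $x=e^u$ we may write
$$V(u):=W-\Pi-\frac u2=V_0(u)+V_1(u)s+\cdots,$$
and then
\begin{equation}\label{eqn:gauge}
\exp\bigl(W(xq^j,s)-W(x,s)\bigr)
=\frac{x^jq^{j^2/2}}{z(x)\cdots z(xq^{j-1})}\,e^{V(u-js)-V(u)}.
\end{equation}
Equation \eqref{eqn:formal} becomes
$$\sum_{j=1}^ke^{ju}\left(e^{-sj^2/2+V(u-js)-V(u)}-1\right)=0.$$
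Put $m_i(u)=\sum_{j=1}^kj^{i+1}e^{ju}\big/\sum_{j=1}^kje^{ju}$, so that
$m_1'=m_2-m_1^2$. The coefficients of $s$ and $s^2$ give
$$V_0'=-\frac{m_1}2,\qquad
V_1'=\frac{m_1}2\bigl(V_0''+V_0'^{\,2}\bigr)+\frac{m_2}2V_0'+\frac{m_3}8
=\frac{m_3-4m_1m_2+3m_1^3}8.$$
At $u=0$ we have $m_1=(2k+1)/3$, $m_2=K$, and $m_3=(2k+1)(6K-1)/15$. Since
$(2k+1)^2=8K+1$,
$$V_0''(0)=-\frac{K-1}{18},\qquad V_1'(0)=-\frac{(2k+1)(K-1)}{180}.$$
The coefficient of $s^2$ in $\log z(q^l)$ is $(k^2-1)l^2/24$. Taking $x=1$ and
$j=B$ in \eqref{eqn:gauge}, the coefficient we want is
\begin{multline*}
\frac{B^2}2V_0''(0)-BV_1'(0)-\frac{(k^2-1)B(B-1)(2B-1)}{144}\\
=\frac{(k-1)B}{720}\Bigl(4h^2-(10B^2-5B+3)h-(10B+2)\Bigr).
\end{multline*}
If this vanishes, then $h$ divides $10B+2$ and $4h>10B^2-5B+3$. Hence $B\le4$.
For $B=2,3,4$ the discriminant of the quadratic in $h$ is $1441$, $6596$,
$21121$, and none of these is a square. For $B=1$ the positive root is $h=3$.
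\end{proof}

\section{Unbounded Multiplicities}\label{sec:infinite}

In this section, $k\ge2$ and $r=\infty$. Now $z(x)$ has a pole at $x=1$, so
Proposition \ref{prop:expansion} does not apply. Put
$\Lambda=\frac{\pi^2}6\bigl(1-\frac2{k(k+1)}\bigr)$. We quote the expansion
\begin{equation}\label{eqn:KR}
G_{k,\infty,0}(e^{-s})=\frac1k\,e^{\Lambda/s}
\left(1+c_ks^{1/k}+O(s^{2/k})\right),\qquad c_k\ne0.
\end{equation}
The main term is due to Kane and Rhoades \cite{KR}. The second term is part of
the complete expansion in \cite{BKPR}. We extend the main term to every $B$,
using the same cutoff as \cite{KR}.

\begin{proposition}\label{prop:boundary}
For fixed $B\ge0$, as $s\downarrow0$,
$$G_{k,\infty,B}(e^{-s})\sim
\frac{B!}{k^{1+B/k}\,\Gamma(1+B/k)}\,s^{B(k-1)/k}e^{\Lambda/s}.$$
\end{proposition}

\begin{proof}
Let $P_j=(q^{j+1};q)_\infty G_{k,\infty,j}(q)$. If each integer $l>j$ is
chosen independently with probability $q^l$, then $P_j$ is the probability
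that no $k$ consecutive integers are chosen. Hence
\begin{equation}\label{eqn:P}
P_j=\sum_{i=1}^kq^{(j+1)+\dots+(j+i-1)}(1-q^{j+i})P_{j+i},\qquad
(1-q^{j+1})P_{j+1}\le P_j\le P_{j+1}.
\end{equation}
Define $f_j>0$ by
$$P_j=f_j\,\frac{(ks)^{-j/k}}{\Gamma(1+j/k)}
\exp\left(-\frac{s^{1/k}j^{1+1/k}}{k+1}\right).$$
In view of \eqref{eqn:KR} and $(q;q)_B\sim B!s^B$, it is enough to show that
$f_B/f_0\to1$.

Put $\sigma=s^{1/(2k+3)}$, $N=\floor{\sigma^{-3}}$,
$\epsilon_j=(s(j+1))^{1/k}$, and $e_j=\epsilon_j^2+\epsilon_j/(j+1)$. Then
$\epsilon_N\asymp\sigma^2$ and $\sum_{j\le N}e_j=O(\sigma)$. The recursion in
\eqref{eqn:P} takes the form $f_j=\sum_{i=1}^kw_{j,i}f_{j+i}$ with
$w_{j,i}>0$. For $0\le j\le N$,
$$w_{j,i}=s(j+i)\,\frac{(ks)^{-i/k}\,\Gamma(1+j/k)}{\Gamma(1+(j+i)/k)}
\left(1-\frac ik\epsilon_j+O(e_j)\right).$$
The factor before the parentheses equals $1$ when $i=k$. By Stirling's formula
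it is $\epsilon_j^{k-i}\bigl(1+O(1/(j+1))\bigr)$ in general. Thus
$$w_{j,k}=1-\epsilon_j+O(e_j),\qquad w_{j,k-1}=\epsilon_j+O(e_j),\qquad
\sum_{i=1}^kw_{j,i}=1+O(e_j).$$
Consider the Markov chain that moves from $j$ to $j+i$ with probability
proportional to $w_{j,i}$. Let $\pi_j$ be the law of its first position beyond
$N$ when it starts at $j$. Iterating the recursion gives
\begin{equation}\label{eqn:exit}
f_j=(1+O(\sigma))\sum_{l=N+1}^{N+k}\pi_j(l)f_l.
\end{equation}

It remains to show that the chain forgets where it started. Let
$L=k\lceil\sigma^{-2}\rceil$ and $N/2\le a\le N-L$. Take integers
$j\in(a,a+k]$ and $j'\in(a+L,a+L+k]$, and let $d\in[0,k)$ be congruent to
$j-j'$ modulo $k$. There are $\gg L^d$ paths from $j$ to $j'$ that have $d$
steps of length $k-1$ and all other steps, including the last, of length $k$.
Each has probability $\gg\sigma^{2d}$. So, starting from $j$, the first
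position beyond $a+L$ is $j'$ with probability bounded below by a positive
constant. Each such block therefore contracts total variation distance by a
fixed factor. There are $\gg1/\sigma$ consecutive blocks ending at $N$, so
$\pi_B$ and $\pi_0$ differ by $O(e^{-b/\sigma})$ for some $b>0$.

By the inequalities in \eqref{eqn:P}, the ratios of $f_{N+1},\dots,f_{N+k}$ to
one another are bounded by a power of $1/s$. Now \eqref{eqn:exit} gives
$f_B/f_0\to1$.
\end{proof}

\begin{proposition}\label{prop:infinite}
If $G_{k,\infty,B}$ is modular, then $(k,B)=(2,1)$.
\end{proposition}

\begin{proof}
For $B=0$, the term $c_ks^{1/k}$ in \eqref{eqn:KR} contradicts Lemma
\ref{lem:modular}. Let $B\ge1$. By that lemma and Proposition
\ref{prop:boundary}, the weight is $w=-B(k-1)/k$, and $\pi^w\Gamma(1+B/k)$ is
algebraic. Since $w\in\frac12\Z$, we have $B/k\in\frac12\Z$. Hence
$\Gamma(1+B/k)$ is a rational multiple of $1$ or of $\sqrt\pi$. As $\pi$ is
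transcendental and $w\ne0$, we must have $w=-\frac12$. So $2B(k-1)=k$, which
gives $k=2$ and $B=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:classification}}\label{sec:proof}

In this section, we collect the cases.

\begin{proof}[Proof of Theorem \ref{thm:classification}]
The series in (1) are modular by \eqref{eqn:eta}. Those in (2) are the modular
products \eqref{eqn:RR} and \eqref{eqn:MacMahon}.

Conversely, suppose that $G_{k,r,B}$ is modular. If $r=\infty$, then
$(k,B)=(2,1)$ by Proposition \ref{prop:infinite}. If $r$ is finite, then $t$
is a unit by Proposition \ref{prop:nonunit}. If $t=1$, then $r=k$, and
Proposition \ref{prop:diagonal} gives $B=0$ or $(k,B)=(2,1)$. If $t\ne1$, then
$(k,r)=(2,1)$ by Proposition \ref{prop:unit}. In that case
$$G_{2,1,B}(q)=\sum_{n\ge0}\frac{q^{n^2+Bn}}{(q;q)_n}.$$
By Zagier's classification of modular Nahm sums of rank one
\cite[Chapter II, \S3]{Zag}, this series is modular only for $B=0$ and $B=1$.
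\end{proof}

\end{document}
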